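\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title{Frames of evanescent plane waves and the shape of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the bounded Lipschitz domains in $\R^3$ on which exponential solutions of the Helmholtz equation yield a frame for all its solutions in $L^2$ or in $H^1$. These are the convex domains whose boundary has, at every scale, a weighted covering by caps with controlled overlap. In every dimension $n\geq3$ we show that convexity alone is not sufficient: there is no such frame, for any choice of waves and weights, on a circular cone, on a certain smooth strictly convex domain, or on a generic convex domain. Frames do exist on convex polytopes and on convex domains with real-analytic boundary.
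\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study stable expansions of solutions of the Helmholtz equation $\Delta u+k^2u=0$ in a bounded domain $\Omega\subset\R^n$ with respect to its exponential solutions
$$
e_\zeta(x)=e^{\zeta\cdot x},\qquad
\zeta\in V:=\{\zeta\in\mathbb C^n:\ \zeta_1^2+\dots+\zeta_n^2=-k^2\}.
$$
These are the propagative plane waves if ${\rm Re}\,\zeta=0$, and the evanescent plane waves otherwise. On a convex domain every solution is a superposition of such waves, by the fundamental principle of Ehrenpreis \cite{Eh} and Palamodov \cite{Pa}. We ask when this representation comes with an analogue of the Plancherel theorem, that is, when suitably weighted waves form a frame in a Sobolev space of solutions.

The question arises in the analysis of Trefftz methods, see the survey \cite{HMP}, since frames allow stable numerical approximation, see Adcock and Huybrechs \cite{AH}. Parolin, Huybrechs and Moiola \cite{PHM} proved that evanescent waves form a continuous frame for the $H^1$ solutions in a disc, and Galante, Moiola and Parolin \cite{GMP} did the same for a ball in $\R^3$. Both works use separation of variables and leave the case of other shapes open.

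For the Cauchy--Riemann equations the question is older, and is usually stated as a Paley--Wiener theorem. In the plane such a theorem holds on every bounded convex domain, see Lutsenko and Yulmukhametov \cite{LY} for Smirnov spaces and Isaev and Yulmukhametov \cite{IY} for Bergman spaces. Lindholm \cite{Li} treated strongly convex domains in $\mathbb C^n$, and Chatterjee \cite{Ch} showed that the theorem with the natural weight can fail on a convex domain in $\mathbb C^2$. We also mention the recent theorems of Wan \cite{Wa}, Ortega-Cerd\`a \cite{OC}, and Chen and Zheng \cite{CZ} on the absence of exponential Riesz bases in the whole of $L^2(\Omega)$, where frames always exist.

We show that for the Helmholtz equation in dimension $n\geq3$ there are convex domains on which no weight works, and for $n=3$ we describe exactly the domains on which some weight does. Our setting is the following.

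\begin{assump}\label{AS}
The set $\Omega\subset\R^n$, $n\geq3$, is a bounded Lipschitz domain. The numbers $k\geq0$ and $m\in\{0,1\}$ are fixed, and
$$
\Hh:=\{u\in H^m(\Omega):\ \Delta u+k^2u=0\}
$$
carries the norm of $H^m(\Omega)$.
\end{assump}

\begin{defn}[Frame measures]
A positive $\sigma$-finite Borel measure $\mu$ on $V$ is a \emph{frame measure} if
\begin{equation}\label{EQ:frame}
\int_V|\varphi(e_\zeta)|^2\,d\mu(\zeta)\asymp\|\varphi\|^2
\quad\textrm{for all }\varphi\in\Hh^*.
\end{equation}
\end{defn}

Here $\asymp$ denotes a two-sided estimate with positive constants, which may depend on $\Omega$, $k$ and $m$. We write $\delta(x):={\rm dist}(x,\partial\Omega)$. For a convex $\Omega$ and a unit vector $\nu$ we put
$$
\ell_\nu(x):=\sup_{y\in\Omega}\nu\cdot y-\nu\cdot x,\qquad x\in\R^n,
$$
so that $\delta=\min_\nu\ell_\nu$ on $\Ob$. The set $\{x\in\Ob:\ell_\nu(x)\leq h\}$ is the cap of height $h$ in the direction $\nu$.

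\begin{defn}[Cap condition]\label{DEF:cap}
A convex domain $\Omega$ satisfies the \emph{cap condition} if there is $B>0$ such that for every $0<h\leq1$ there is a positive Borel measure $\sigma_h$ on $\mathbb S^{n-1}$ with
\begin{align}
\sigma_h\{\nu:\ \ell_\nu(x)\leq h\}&\geq1,\label{EQ:cover}\\
\sigma_h\{\nu:\ \ell_\nu(x)\leq Lh\}&\leq e^{BL},\label{EQ:overlap}
\end{align}
for all $x\in\partial\Omega$ and $L\geq1$.
\end{defn}

The measures $\sigma_h$ are finite. It is enough to find them for $h\leq h_0$, since $\sigma_{h_0}$ then serves for all larger $h$, with a larger $B$.

\begin{theorem}[Frames of exponential solutions]\label{TH:main}
Under Assumption \ref{AS}, consider the following properties.
\begin{itemize}
\item[(a)] For some countable $\Lambda\subset V$, the system $\{e_\zeta/\|e_\zeta\|_{\Hh}\}_{\zeta\in\Lambda}$ is a frame in $\Hh$.
\item[(b)] There exists a frame measure.
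\item[(c)] For some $a>0$ and some positive Borel measure $\lambda$ on $\R^n$,
\begin{equation}\label{EQ:W}
W(x):=\int_{\R^n}e^{\eta\cdot x}\,d\lambda(\eta)\asymp\delta(x)^{-a},\qquad x\in\Omega.
\end{equation}
\item[(d)] The domain $\Omega$ is convex and satisfies the cap condition.
\end{itemize}
Then ${\rm(d)}\Rightarrow{\rm(a)}\Leftrightarrow{\rm(b)}\Rightarrow{\rm(c)}$. If $n=3$, all four properties are equivalent.
\end{theorem}

In particular, in $\R^3$ the answer depends neither on $k$ nor on $m$. For $n\geq4$ we do not know whether (c) implies (d), but the other implications suffice for the following.

\begin{corollary}\label{COR:main}
Let $n\geq3$. There is no frame measure
\begin{itemize}
\item[(i)] on a convex domain having a non-polyhedral tangent cone at some boundary point, for instance on a bounded circular cone;
\item[(ii)] on a certain strictly convex domain with $C^\infty$ boundary;
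\item[(iii)] on the interior of a generic convex body, in the sense of Baire.
\end{itemize}
On the other hand, property {\rm(a)} holds on all convex polytopes and on all convex domains with real-analytic boundary.
\end{corollary}

Let us indicate which tools are borrowed. The passage from (b) to (a) is the discretisation theorem of Freeman and Speegle \cite{FS}. The symmetric regions in Section \ref{SEC:caps} go back to Macbeath \cite{Ma} and are standard in the theory of cap coverings, see B\'ar\'any and Larman \cite{BL}. The use of the centrepoint of a random sample comes from computational geometry, see e.g. \cite{CEMST}. The construction of frames starts from Weyl's classical plane wave formula for the fundamental solution.

Translations and dilations preserve (a)--(d), up to a change of $k$. Therefore, whenever $\Omega$ is convex, we will assume that
\begin{equation}\label{EQ:norm}
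B(0,r_0)\subset\Omega\subset B(0,1).
\end{equation}
Since $\delta$ is concave and $1$-Lipschitz on $\Ob$, we then have
\begin{equation}\label{EQ:depth}
\delta((1-s)y)\asymp\delta(y)+s,\qquad y\in\Ob,\quad 0\leq s\leq1.
\end{equation}

\medskip
The material is arranged in the following way.
\begin{itemize}
\item Section \ref{SEC:examples}: we test properties (c) and (d) on concrete domains and deduce Corollary \ref{COR:main}.
\item Section \ref{SEC:eval}: we prove ${\rm(a)}\Leftrightarrow{\rm(b)}\Rightarrow{\rm(c)}$, and that (c) forces convexity.
\item Section \ref{SEC:caps}: we prove ${\rm(c)}\Rightarrow{\rm(d)}$ in three dimensions.
\item Section \ref{SEC:upper}: we attach a family of waves to the measures $\sigma_h$ and obtain the upper frame bound.
\item Section \ref{SEC:lower}: we obtain the lower frame bound, which gives ${\rm(d)}\Rightarrow{\rm(b)}$.
\end{itemize}

\section{Examples of domains with and without frames}\label{SEC:examples}

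In this section we derive Corollary \ref{COR:main} from Theorem \ref{TH:main}. We begin with two classes of domains satisfying the cap condition.

\begin{example}[Polytopes]
For a convex polytope we take for $\sigma_h$, for every $h$, the sum of unit masses at the outer normals of the facets. Every boundary point lies on a facet, which gives \eqref{EQ:cover}. The total mass is independent of $h$, which gives \eqref{EQ:overlap}.
\end{example}

\begin{example}[Finite type]
Let $\Omega$ be convex, with smooth boundary having finite order of contact with all its tangent lines. This is so if $\partial\Omega$ is real-analytic. Let $\nu(x)$ be the outer normal and
$$
D(x,h):=\{y\in\partial\Omega:\ \ell_{\nu(x)}(y)<h\}.
$$
Bruna, Nagel and Wainger \cite{BNW} proved that for some $C\geq1$ the surface measure satisfies $|D(x,2h)|\leq C|D(x,h)|$, and that $D(y,h)\subset D(x,Ch)$ whenever $D(x,h)$ meets $D(y,h)$.

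Take a maximal disjoint family $\{D(x_i,h/C)\}$, and let $\sigma_h$ be the sum of unit masses at the $\nu(x_i)$. The sets $D(x_i,h)$ cover $\partial\Omega$, so \eqref{EQ:cover} holds. If $y\in\partial\Omega$ and $\ell_{\nu(x_i)}(y)\leq Lh$, then
$$
D(x_i,h/C)\subset D(y,2CLh)\subset D(x_i,2C^2Lh).
$$
By doubling and disjointness, the number of such $i$ grows at most polynomially in $L$, uniformly in $y$ and $h$. This gives \eqref{EQ:overlap}.
\end{example}

All our negative examples rest on one observation: under (c), a point cannot be joined along the boundary to many points which cannot be so joined to each other.

\begin{prop}[Midpoint inequality]\label{PROP:mid}
If a convex domain has property {\rm(c)}, then there is an integer $N\geq2$ such that
\begin{equation}\label{EQ:mid}
\min_{i\neq j}\delta\Big(\frac{p_i+p_j}2\Big)\leq N\max_i\delta\Big(\frac{x+p_i}2\Big)
\end{equation}
for all $x,p_1,\dots,p_N\in\Ob$.
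\end{prop}

\begin{proof}
Let $D$ be the minimum on the left, which we may assume positive, and let $h\in(0,1]$ be at least the maximum on the right. For $y\in\Ob$ put $g_y(\eta)=e^{(1-h)\eta\cdot y/2}$. By \eqref{EQ:W} and \eqref{EQ:depth},
$$
(g_y,g_{y'})_{L^2(\lambda)}\asymp\Big(h+\delta\Big(\frac{y+y'}2\Big)\Big)^{-a}.
$$
The Cauchy--Schwarz inequality for $g_x$ and $\sum_ig_{p_i}$ gives
$$
N^2h^{-2a}\leq Ch^{-a}\big(Nh^{-a}+N^2D^{-a}\big),
$$
with $C$ independent of $N$. For $N\geq2C$ we get $D\leq(2C)^{1/a}h$. It remains to take also $N\geq(2C)^{1/a}$ and to minimise over $h$.
\end{proof}

\begin{example}[Conical points]\label{EX:cone}
Suppose that the tangent cone $T$ of $\Omega$ at $x\in\partial\Omega$ is not polyhedral. It is the intersection of its supporting half-spaces at the points where the supporting hyperplane is unique, see \cite[Theorem 18.8]{Ro}. Hence for every $N$ there are such points $q_1,\dots,q_N\in\partial T$ with distinct supporting hyperplanes. The midpoints $(q_i+q_j)/2$, $i\neq j$, are then interior to $T$, while $q_i/2\in\partial T$.

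The convex sets $(\Omega-x)/r$ increase to the interior of $T$ as $r\to0$. Choose $p_i=p_i(r)\in\Ob$ with $(p_i-x)/r\to q_i$. The left-hand side of \eqref{EQ:mid} is then at least $cr$, and the right-hand side is $o(r)$. Thus \eqref{EQ:mid} fails for every $N$.
\end{example}

\begin{example}[A smooth strictly convex domain]
Let $\psi\in C_c^\infty(1,2)$ be non-negative with integral one, and let $r_j=2^{-j^2}$. Define $f$ on $[0,\infty)$ by $f(0)=f'(0)=0$ and
$$
f''(r)=e^{-1/r}+\sum_{j\geq1}2^{-j^3}r_j^{-1}\psi(r/r_j).
$$
The function $f$ is smooth, flat at zero and strictly convex. Hence, with $F(x',x_n)=f(|x'|)+x_n^2$, the domain $\Omega=\{F<1\}$ is smooth, bounded and strictly convex, and $\delta\asymp1-F$ on $\Ob$.

Put $c_j=\sum_{l>j}2^{-l^3}$. On $[2r_{j+1},r_j]$ we have $f'=c_j(1+o(1))$ as $j\to\infty$. Since $f'$ increases and $r_{j+1}/r_j\to0$, it follows that
$$
f(\theta r_j)=c_jr_j(\theta+o(1))\quad\textrm{uniformly in }0\leq\theta\leq1.
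$$
Let $x=(0,1)$ and $p_i=(r_j\omega_i,\sqrt{1-f(r_j)})$, where the $\omega_i$ are the vertices of a regular $N$-gon inscribed in a great circle of $\mathbb S^{n-2}$. Then
\begin{align*}
1-F\Big(\frac{x+p_i}2\Big)&=\tfrac12f(r_j)-f(r_j/2)+O(f(r_j)^2)=o(c_jr_j),\\
1-F\Big(\frac{p_i+p_l}2\Big)&\geq c_jr_j\big(1-\cos(\pi/N)+o(1)\big),\qquad i\neq l.
\end{align*}
Again \eqref{EQ:mid} fails for every $N$.
\end{example}

\begin{example}[Generic convex bodies]
Convex bodies with non-empty interior form a Baire space in the Hausdorff metric. Those for which \eqref{EQ:mid} fails with a given $N$ form an open subset, and we claim that it is dense. Take a smooth convex body $K$ and a point $x\notin K$ close to it. The tangent cone of ${\rm conv}(K\cup\{x\})$ at $x$ is the pointed cone generated by $K-x$. It is not polyhedral, since an edge would touch $K-x$ at a point with two supporting hyperplanes. So Example \ref{EX:cone} applies, and the claim follows from the density of smooth bodies. Intersecting over $N$, we see that (c) fails on a dense $G_\delta$ set.
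\end{example}

\section{Point evaluations and Laplace transforms}\label{SEC:eval}

In this section we prove the simpler implications of Theorem \ref{TH:main}. Clearly (a) implies (b), with a discrete measure. For the converse we use the following result.

\begin{theorem}[Freeman and Speegle \cite{FS}]
Let $\Psi$ be a bounded continuous frame in a separable Hilbert space, indexed by a $\sigma$-finite measure space in which points are measurable. Then $\{\Psi(t_j)\}$ is a frame for some sequence of points $t_j$.
\end{theorem}

Given (b), we apply this to $\Psi(\zeta)=e_\zeta/\|e_\zeta\|$ and the measure $\|e_\zeta\|^2d\mu$. The upper frame bound limits the number of repetitions of a unit vector, so repetitions can be deleted, and (a) follows.

Let $\Phi$ be the outgoing fundamental solution of $P:=-\Delta-k^2$, or the Newtonian kernel if $k=0$. It is radial, $|\nabla^j\Phi(z)|\leq C_j|z|^{2-n-j}$ for bounded $z$, and its second radial derivative has modulus $\asymp|z|^{-n}$ near zero.

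\begin{prop}\label{PROP:eval}
Property {\rm(b)} implies {\rm(c)} with $a=n-2m$. Property {\rm(c)} implies that $\Omega$ is convex.
\end{prop}

\begin{proof}
For $x\in\Omega$ let $\varphi_x(u)=u(x)$. We claim that
\begin{equation}\label{EQ:eval}
\|\varphi_x\|^2\asymp\delta(x)^{2m-n}.
\end{equation}
By the interior estimate, $|u(x)|^2$ is bounded by a constant times the mean of $|u|^2$ over $B(x,\delta(x))$. This gives the upper bound for $m=0$. For $m=1$ we add H\"older's inequality and the embedding $H^1(\Omega)\subset L^{2n/(n-2)}(\Omega)$.

On compact subsets of $\Omega$ the lower bound follows by testing on one exponential. If $\delta=\delta(x)$ is small, the exterior cone condition gives a point $y$ with ${\rm dist}(y,\Omega)\geq\delta$ and $|x-y|\leq C\delta$. Let $u$ be the second derivative of $\Phi(\cdot-y)$ in the direction of $x-y$. Then $|u(x)|\asymp\delta^{-n}$ and $\|u\|^2_{\Hh}\leq C\delta^{-n-2m}$, proving \eqref{EQ:eval}.

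Now \eqref{EQ:frame} with $\varphi=\varphi_x$ is \eqref{EQ:W}, where $\lambda$ is the image of $\mu$ under $\zeta\mapsto2\,{\rm Re}\,\zeta$.

Finally, the convex function $W$ is finite, hence continuous, on the open set ${\rm conv}\,\Omega$. By \eqref{EQ:W} this connected set contains no point of $\partial\Omega$, so it equals $\Omega$.
\end{proof}

\section{From Laplace transforms to caps}\label{SEC:caps}

In this section $n=3$, and we show that (c) implies the cap condition. The difficulty is that an exponential $e^{\eta\cdot y}$ contributing to $W(x)$ may be much larger elsewhere in $\Omega$ than at $x$, so that $x$ is not in a thin cap with direction $\eta$. We will therefore build each cap from several frequencies $\eta$ at once.

Let $h>0$ be small; no constant in this section depends on it. Put $K=(1-h/2)\Ob$, and let $X$ be a finite $h$-dense subset of $(1-h)\partial\Omega$. By \eqref{EQ:depth},
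\begin{equation}\label{EQ:WK}
W\leq Ch^{-a}\ \textrm{ on }K,\qquad W\geq ch^{-a}\ \textrm{ on }X.
\end{equation}
Restricting $\lambda$ to a large ball and then discretising it changes $W$ by a factor of at most two on the compact set $K$. We only use $W$ on $K$, so we may assume that $\lambda$ has finite support.

For $x\in X$ the set $K$ contains $B(x,r_0h/2)$. Consequently,
\begin{equation}\label{EQ:grad}
|\nabla g|\leq\frac{2g(x)}{r_0h}\quad\textrm{if $g$ is affine, $g\geq0$ on $K$, and }x\in X.
\end{equation}

We use two classical facts. By the Vapnik--Chervonenkis theorem \cite{VC}, there is an absolute integer $q$ with this property: for any probability measure on $\R^3$, with probability at least $3/4$, the empirical measure of $q$ independent samples differs from it by at most $1/16$ on every closed half-space. By the centrepoint theorem, see \cite[Section 1.4]{Mat}, every tuple $\mathbf t=(\eta_1,\dots,\eta_q)$ in $\R^3$ has a point $\eta^*$ such that each closed half-space containing $\eta^*$ contains at least $q/4$ entries of $\mathbf t$.

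For each tuple we fix one such $\eta^*$ and put
$$
S:=\eta_1+\dots+\eta_q,\qquad z(y):=\max_{y'\in K}\eta^*\cdot y'-\eta^*\cdot y.
$$
Thus $z$ is affine and non-negative on $K$.

\begin{defn}
Given $A\geq1$, we call $x\in X$ \emph{good} for $\mathbf t$ if
\begin{equation}\label{EQ:good1}
z(x)\leq A,\qquad\eta^*\cdot x\geq\frac1{Ah},
\end{equation}
and if there is an affine function $f_x$ such that
\begin{equation}\label{EQ:good2}
f_x(x)=2A,\qquad|S\cdot(y-x)|\leq f_x(y)\quad\textrm{for all }y\in K.
\end{equation}
\end{defn}

\begin{lemma}\label{LEM:good}
There is $A$ such that for all small $h$ and all $x\in X$ the following holds. If the entries of $\mathbf t$ are independent with law $\mathbb P_x=e^{\eta\cdot x}\lambda/W(x)$, then $x$ is good for $\mathbf t$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
For $y\in K$ we have, by \eqref{EQ:WK},
\begin{equation}\label{EQ:moment}
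\mathbb E_x\,e^{\eta\cdot(y-x)}=W(y)/W(x)\leq C.
\end{equation}
For $y=(1-Ah)x$ and $Ah\leq1$ this ratio is at most $CA^{-a}$. By Markov's inequality, for large $A$ each of the half-spaces
$$
\{\eta:\ \eta\cdot(y-x)\geq A\},\quad y\in K,\qquad\textrm{and}\qquad\{\eta:\ \eta\cdot x\leq1/(Ah)\}
$$
has $\mathbb P_x$-measure at most $1/16$. With probability at least $3/4$, each of them contains at most $q/8$ entries of $\mathbf t$. Then none of them contains $\eta^*$, which gives \eqref{EQ:good1}.

Consider now the Macbeath region $R=(K-x)\cap(x-K)$. Choose $v_1,v_2,v_3\in R$ with the largest determinant. By Cramer's rule every $v\in R$ is their combination with coefficients in $[-1,1]$. Applying \eqref{EQ:moment} to $y=x\pm v_i$ we get $\mathbb E_x|\eta\cdot v_i|\leq C$. Hence for large $A$, with probability at least $3/4$, we have $|S\cdot v|\leq A$ for all $v\in R$.

In that case $S/A$ lies in the polar of $R$, which is the convex hull of the polars of $K-x$ and $x-K$. So $S=S_1-S_2$, where $S_i\cdot(y-x)\leq A$ on $K$. The two functions $A-S_i\cdot(y-x)$ are non-negative on $K$ and their difference is $\pm S\cdot(y-x)$. Their sum satisfies \eqref{EQ:good2}.
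\end{proof}

We fix this $A$. The next lemma is the only place where the dimension matters.

\begin{lemma}[Two caps for each slab]\label{LEM:two}
For a tuple $\mathbf t$ and $j\in\mathbb Z$, let $G$ be the set of points $x$ that are good for $\mathbf t$ and satisfy $j\leq S\cdot x<j+1$. There is a set $\mathcal N(\mathbf t,j)$ of at most two unit vectors, empty if $G$ is empty, such that
\begin{itemize}
\item[(i)] every $x\in G$ satisfies $\ell_\nu(x)\leq Ch$ for some $\nu\in\mathcal N(\mathbf t,j)$;
\item[(ii)] $|S\cdot y-j|\leq C(1+\ell_\nu(y)/h)$ for all $y\in K$ and $\nu\in\mathcal N(\mathbf t,j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G\neq\emptyset$ and write $p(y)=S\cdot y-j$. From \eqref{EQ:grad}--\eqref{EQ:good2} we get
$$
|\nabla z|\asymp1/h,\qquad|S|\leq C/h,\qquad|\nabla f_x|\leq C/h\quad(x\in G).
$$
Choose a unit vector $e$ orthogonal to $S$ and $\nabla z$, and split $G$ into the classes where $e\cdot\nabla f_x\geq0$ and where $e\cdot\nabla f_x<0$. For each non-empty class $G'$ we will find an affine $g$ with
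\begin{equation}\label{EQ:g}
g\geq|p|\ \textrm{ on }K,\qquad g\leq C\ \textrm{ on }G'.
\end{equation}

If $S$ is a multiple of $\nabla z$, the factor is bounded, and $g=C(1+z)$ will do. Suppose then that $S$ and $\nabla z$ are independent. Put $L_x=\max_{G'}f_x$ for $x\in G'$, and let $L_0\geq8A$ be a large constant. If $L_x\leq L_0$ for some $x\in G'$, we take $g=f_x+1$.

Otherwise we normalise $\widetilde f_x=f_x/L_x$, so that
$$
0\leq\widetilde f_x\leq1\ \textrm{ on }G',\qquad\widetilde f_x(x)\leq\tfrac14,\qquad|\nabla\widetilde f_x|\leq\frac C{L_0h}.
$$
Let $x_1\in G'$ minimise $|e\cdot\nabla\widetilde f_x|$, and let $x_2\in G'$ satisfy $\widetilde f_{x_1}(x_2)=1$. Since $x_1$ and $x_2$ are in the same class, there is $\theta\in[0,1]$ such that the gradient of
$$
\psi:=\widetilde f_{x_1}-\theta\widetilde f_{x_2}
$$
is orthogonal to $e$. As $n=3$, this means that $\nabla\psi=\alpha S+\beta\nabla z$ for some real $\alpha,\beta$. The gradient bounds give $|\beta|\leq C(|\alpha|+L_0^{-1})$. Moreover, $\psi(x_1)\leq1/4$ and $3/4\leq\psi(x_2)\leq1$. Therefore
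$$
\tfrac12\leq\psi(x_2)-\psi(x_1)\leq|\alpha|+A|\beta|\leq C|\alpha|+CL_0^{-1},
$$
with $C$ independent of $L_0$. Fixing $L_0$ large, we obtain $|\alpha|\geq c$ and $|\beta/\alpha|\leq C$. The identity
$$
p=p(x_2)+\alpha^{-1}\big(\psi-\psi(x_2)\big)-\alpha^{-1}\beta\big(z-z(x_2)\big)
$$
now shows that $g=C(1+z+\widetilde f_{x_1}+\widetilde f_{x_2})$ satisfies \eqref{EQ:g}.

In all cases we may add $z$ to $g$ without affecting \eqref{EQ:g}. Then $g(0)\geq1/(Ah)$ by \eqref{EQ:good1}, while $g\leq C$ on $G'$. Together with \eqref{EQ:grad} this gives $|\nabla g|\asymp1/h$ for small $h$. Put $\nu=-\nabla g/|\nabla g|$. The functions $g$ and $|\nabla g|\,\ell_\nu$ differ by a constant, and this constant is bounded because the minima of both over $K$ lie in $[0,C]$. So \eqref{EQ:g} yields (i) on $G'$, and (ii).
\end{proof}

\begin{proof}[Proof of ${\rm(c)}\Rightarrow{\rm(d)}$ in Theorem \ref{TH:main}]
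The domain is convex by Proposition \ref{PROP:eval}. Define a measure $\sigma$ by placing, for every $\mathbf t$ and $j$, the mass
$$
h^{aq}\,e^j\,\lambda^{\otimes q}(\{\mathbf t\})
$$
at each point of $\mathcal N(\mathbf t,j)$. For $x\in X$, Lemma \ref{LEM:two}(i), Lemma \ref{LEM:good} and \eqref{EQ:WK} give
$$
\sigma\{\nu:\ell_\nu(x)\leq Ch\}
\geq h^{aq}\sum_{\mathbf t:\ x\ {\rm good}}e^{S\cdot x-1}\lambda^{\otimes q}(\{\mathbf t\})
\geq\frac{h^{aq}W(x)^q}{2e}\geq c.
$$
Let $y\in K$ and $L\geq1$. If $\ell_\nu(y)\leq Lh$ for some $\nu\in\mathcal N(\mathbf t,j)$, then $j\leq S\cdot y+CL$ by Lemma \ref{LEM:two}(ii). Summing the geometric series in $j$, we get
$$
\sigma\{\nu:\ell_\nu(y)\leq Lh\}\leq Ce^{CL}h^{aq}W(y)^q\leq Ce^{CL}.
$$
Every boundary point lies within $2h$ of $X\subset K$, and $\ell_\nu$ is $1$-Lipschitz. Hence a fixed multiple of $\sigma$ satisfies \eqref{EQ:cover} and \eqref{EQ:overlap} at a height which is a fixed multiple of $h$. This proves the cap condition.
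\end{proof}

\section{Evanescent waves and the upper frame bound}\label{SEC:upper}

From now on $n\geq3$ is arbitrary and (d) holds. In this section we introduce the waves of our frame and prove their Bessel inequality.

For a unit vector $\nu$ and $\xi\in\nu^\perp$ put $\tau=(|\xi|^2-k^2)^{1/2}$ if $|\xi|\geq k$, and $\tau=-i(k^2-|\xi|^2)^{1/2}$ otherwise. Then $\zeta=\tau\nu+i\xi$ belongs to $V$, and
$$
E_{\nu,\xi}(x):=\exp\big(i\xi\cdot x-\tau\ell_\nu(x)\big)
$$
is a constant multiple of $e_\zeta$. Fix $b=B+2+2k$. For $|\xi|\geq b$ we have
\begin{equation}\label{EQ:tau}
\sqrt3\,|\xi|\leq2\tau\leq2|\xi|,\qquad|\zeta|\leq\sqrt2\,|\xi|.
\end{equation}

By \eqref{EQ:overlap}, the function $\int e^{-(B+1)\ell_\nu(x)/h}d\sigma_h(\nu)$ is bounded on $\partial\Omega$, uniformly in $h$. Being convex, it has the same bound on $\Ob$. Since $\ell_\nu\geq\delta$ there, we obtain
\begin{equation}\label{EQ:sum}
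\int e^{-b\ell_\nu(x)/h}\,d\sigma_h(\nu)\leq Ce^{-\delta(x)/h},\qquad x\in\Ob.
\end{equation}

In what follows, sums over $h$ run through $h=1,\frac12,\frac14,\dots$. For $\varphi\in\Hh^*$ we define
\begin{equation}\label{EQ:Q}
Q(\varphi):=\sum_hh^{2m-1}\int_{\mathbb S^{n-1}}\int_{\xi\in\nu^\perp,\ |\xi|\geq b/h}
e^{-h|\xi|}\,|\varphi(E_{\nu,\xi})|^2\,d\xi\,d\sigma_h(\nu).
\end{equation}
Thus $Q(\varphi)=\int_V|\varphi(e_\zeta)|^2d\mu_1(\zeta)$ for a locally finite measure $\mu_1$ on $V$.

\begin{prop}[Bessel inequality]\label{PROP:Bessel}
We have $Q(\varphi)\leq C\|\varphi\|^2$.
\end{prop}

\begin{proof}
Let $g_h(\nu,\xi)$ be bounded functions with bounded support, only finitely many of them non-zero, and let $\|g_h\|$ denote the norm in $L^2(d\xi\,d\sigma_h)$. Put
$$
u_{h,\nu}=h^{m-1/2}\int_{|\xi|\geq b/h}e^{-h|\xi|/2}g_h(\nu,\xi)E_{\nu,\xi}\,d\xi,\qquad
u_h=\int u_{h,\nu}\,d\sigma_h(\nu).
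$$
By duality it suffices to show that $\|\sum_hu_h\|^2_{H^m(\Omega)}\leq C\sum_h\|g_h\|^2$.

Let $|\alpha|\leq m+1$. We apply the Plancherel theorem on the hyperplanes $\{\ell_\nu=s\}$ and integrate over $s>0$. In view of \eqref{EQ:tau}, this gives
$$
\int_\Omega e^{b\ell_\nu/h}|\partial^\alpha u_{h,\nu}|^2dx\leq Ch^{2(m-|\alpha|)}\int|g_h(\nu,\xi)|^2d\xi.
$$
By the Cauchy--Schwarz inequality in $\nu$ and \eqref{EQ:sum},
\begin{equation}\label{EQ:uh}
\int_\Omega e^{\delta/h}|\partial^\alpha u_h|^2dx\leq Ch^{2(m-|\alpha|)}\|g_h\|^2.
\end{equation}

To sum over $h$ we use the inequality
\begin{equation}\label{EQ:layer}
\int_\Omega(h/\delta)^{1/2}|w|^2dx\leq C\int_\Omega\big(|w|^2+h^2|\nabla w|^2\big)dx.
\end{equation}
Only the points $(1-s)x$ with $x\in\partial\Omega$ and $0<s<h/2$ need attention here. On each such segment $\delta\asymp s$, and
$$
\sup_s|w|^2\leq Ch^{-1}\int_0^{h/2}\big(|w|^2+h^2|\partial_sw|^2\big)ds,
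$$
which gives \eqref{EQ:layer} after integration.

Let $\omega_h=(h/\delta)^{1/2}+e^{\delta/h}$. Then $\sum_h\omega_h^{-1}\leq C$ on $\Omega$. For $|\alpha|\leq m$ we conclude from \eqref{EQ:uh} and \eqref{EQ:layer} that
$$
\int_\Omega\Big|\sum_h\partial^\alpha u_h\Big|^2dx\leq C\sum_h\int_\Omega\omega_h|\partial^\alpha u_h|^2dx\leq C\sum_h\|g_h\|^2,
$$
as required.
\end{proof}

\section{Exterior potentials and the lower frame bound}\label{SEC:lower}

In this section we recover the norm of $\varphi\in\Hh^*$ from $Q(\varphi)$, by means of the potential
$$
v(y):=\varphi(\Phi(\cdot-y)),\qquad y\notin\Ob.
$$
By the Riesz theorem we can write
\begin{equation}\label{EQ:Riesz}
\varphi(u)=\sum_{|\alpha|\leq m}\int_\Omega f_\alpha\,\partial^\alpha u\,dx,\qquad\sum_\alpha\|f_\alpha\|^2_{L^2}=\|\varphi\|^2,
\end{equation}
and we extend the $f_\alpha$ by zero. Weyl's formula, obtained by taking the Fourier transform along $\nu^\perp$, reads
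$$
\Phi(z)=c_n\int_{\nu^\perp}\tau^{-1}e^{\zeta\cdot z}\,d\xi,\qquad\nu\cdot z<0,\quad c_n=\tfrac12(2\pi)^{1-n}.
$$
If $\ell_\nu(y)<0$, then for $z=x-y$ the integral converges in $H^m(\Omega)$ as a function of $x$. Hence
\begin{equation}\label{EQ:Weyl}
v(y)=c_n\int_{\nu^\perp}\tau^{-1}\varphi(E_{\nu,\xi})\,e^{-i\xi\cdot y+\tau\ell_\nu(y)}\,d\xi,\qquad\ell_\nu(y)<0.
\end{equation}
We put $r=2-m$ and $U=2\Omega\setminus\Ob$.

\begin{lemma}\label{LEM:pot}
We have $\|\varphi\|\leq C\|v\|_{H^r(U)}$.
\end{lemma}

\begin{proof}
For a Lipschitz domain, the elements of $H^s(\R^n)$ supported in $\Ob$ form the closure of $C_c^\infty(\Omega)$, and for $s=-m$ this space is the dual of $H^m(\Omega)$, see \cite[Theorems 3.29 and 3.30]{Mc}. Let $f\in H^{-m}(\R^n)$ correspond to the functional \eqref{EQ:Riesz}. Then $\Phi*f\in H^r_{\rm loc}$ coincides with $v$ outside $\Ob$.

Extend $v|_U$ to $\widetilde v\in H^r(2\Omega)$ with norm at most $C\|v\|_{H^r(U)}$. The difference $w=\Phi*f-\widetilde v$ is supported in $\Ob$, so it is a limit in $H^r$ of functions from $C_c^\infty(\Omega)$. Thus $Pw$ annihilates $\Hh$. Consequently, $\varphi$ is also represented by $f-Pw=P\widetilde v$. This distribution is supported in $\Ob$, and its $H^{-m}$ norm is at most $C\|v\|_{H^r(U)}$.
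\end{proof}

The form $Q$ omits the frequencies $|\xi|<b/h$. We will suppress them by taking $N$ derivatives of $v$: their contribution grows only exponentially in $N$, while Hardy's inequality gains a factorial.

\begin{prop}[A priori estimate]\label{PROP:lower}
There is a compact set $\mathcal K\subset\Hh$ such that
$$
\|\varphi\|\leq C\big(Q(\varphi)^{1/2}+|\varphi|_{\mathcal K}\big),\qquad
|\varphi|_{\mathcal K}:=\sup_{u\in\mathcal K}|\varphi(u)|.
$$
\end{prop}

\begin{proof}
Let $N\geq1$ be an integer. In this proof only the constants denoted by $C_N$ may depend on it. We take for $\mathcal K$ the set of all $E_{\nu,\xi}$ with $|\xi|\leq2b$ and of all $\partial^\gamma\Phi(\cdot-y)$ with $y\in\partial(2\Omega)$ and $|\gamma|\leq N+2$.

Write the points of $U$ as $y=(1+s)x$ with $x\in\partial\Omega$ and $0<s<1$. By \eqref{EQ:norm}, $dy\asymp ds\,dS(x)$. For $|\beta|\leq r$ put
$$
D_\beta(y):=s^N\frac{d^N}{ds^N}(\partial^\beta v)((1+s)x).
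$$
Hardy's inequality states that $\|s^jF\|_{L^2(0,1)}\leq(j+\frac12)^{-1}\|s^{j+1}F'\|_{L^2(0,1)}$ if $F(1)=0$. We subtract from $(\partial^\beta v)((1+s)x)$ its Taylor polynomial of degree $N-1$ at $s=1$, and apply this inequality for $j=0,\dots,N-1$. With Lemma \ref{LEM:pot} we obtain
\begin{equation}\label{EQ:Hardy}
\|\varphi\|\leq\frac C{(N-1)!}\sum_{|\beta|\leq r}\|D_\beta\|_{L^2(U)}+C_N|\varphi|_{\mathcal K}.
\end{equation}

Fix $y=(1+s)x$, and let $h$ be the dyadic number with $r_0s/6<h\leq r_0s/3$. If $\ell_\nu(x)\leq h$, then
$$
\ell_\nu(y)=(1+s)\ell_\nu(x)-s\ell_\nu(0)\leq2h-r_0s\leq-h.
$$
For every such $\nu$, formula \eqref{EQ:Weyl} gives
$$
D_\beta(y)=c_n\int_{\nu^\perp}(-s\,x\cdot\zeta)^N(-\zeta)^\beta\tau^{-1}\varphi(E_{\nu,\xi})\,e^{-i\xi\cdot y+\tau\ell_\nu(y)}\,d\xi.
$$
Let $0\leq\chi\leq1$ be a smooth radial function, equal to one for $|\xi|\leq1$ and to zero for $|\xi|\geq2$. We split the integral into $I_0+I_1+I_2$ by the cut-offs
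$$
\chi(\xi/b),\qquad\chi(h\xi/b)-\chi(\xi/b),\qquad1-\chi(h\xi/b).
$$

\smallskip
\emph{Low frequencies.} Since $|\tau|^{-1}$ is locally integrable, $|I_0|\leq C_N|\varphi|_{\mathcal K}$.

\smallskip
\emph{Intermediate frequencies.} The second cut-off is the sum of $\chi(\xi/t)-\chi(2\xi/t)$ over $t=2b,4b,\dots,b/h$. By \eqref{EQ:Riesz},
$$
I_1=\sum_t\sum_{|\alpha|\leq m}\int_\Omega f_\alpha(x')\,K_{t,\alpha}(x'-y)\,dx',
$$
where
$$
K_{t,\alpha}(z)=c_n\int_{\nu^\perp}\big(\chi(\xi/t)-\chi(2\xi/t)\big)(-s\,x\cdot\zeta)^N(-\zeta)^\beta\zeta^\alpha\tau^{-1}e^{\zeta\cdot z}\,d\xi,
$$
and only $\nu\cdot z<0$ occurs. On the support we have $\tau\asymp t$, and $\zeta/t$ and $t/\tau$ have uniformly bounded derivatives in the variable $\xi/t$. Also $|\alpha|+|\beta|\leq2$. We integrate by parts up to $n+1$ times in $\xi$ and use the decay of $e^{\tau\nu\cdot z}$. As $N^{n+1}\leq C^N$, this gives
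$$
|K_{t,\alpha}(z)|\leq C^N(st)^N\,t^n(1+t|z|)^{-n-1}.
$$
Since $st\leq6b/r_0$, summation over the dyadic values of $t$ yields
$$
|I_1|\leq C^N\sum_\alpha Mf_\alpha(y),
$$
where $M$ is the Hardy--Littlewood maximal operator.

\smallskip
\emph{High frequencies.} Let $v_{h,\nu}$ be given by \eqref{EQ:Weyl} with the additional factor $1-\chi(h\xi/b)$. Then $|I_2|\leq C_Nh^N|\nabla^N\partial^\beta v_{h,\nu}(y)|$. By the Plancherel theorem and \eqref{EQ:tau},
\begin{align}
h^{2N}\int_{\ell_\nu\leq-h}|\nabla^N\partial^\beta v_{h,\nu}|^2dy
&\leq C_N\int_{|\xi|\geq b/h}(h|\xi|)^{2N}|\xi|^{2r-3}e^{-2\tau h}|\varphi(E_{\nu,\xi})|^2d\xi\nonumber\\
&\leq C_Nh^{2m-1}\int_{|\xi|\geq b/h}e^{-h|\xi|}|\varphi(E_{\nu,\xi})|^2d\xi.\label{EQ:high}
\end{align}

\smallskip
By \eqref{EQ:cover}, the admissible directions $\nu$ have $\sigma_h$-measure at least one. Averaging over them, we get
\begin{multline*}
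|D_\beta(y)|\leq C_N|\varphi|_{\mathcal K}+C^N\sum_\alpha Mf_\alpha(y)\\
+C_N\Big(\sum_hh^{2N}\int_{\{\nu:\ \ell_\nu(y)\leq-h\}}|\nabla^N\partial^\beta v_{h,\nu}(y)|^2d\sigma_h(\nu)\Big)^{1/2}.
\end{multline*}
We take the norm in $L^2(U)$, using \eqref{EQ:high} and the boundedness of $M$ on $L^2$, and substitute into \eqref{EQ:Hardy}. The result is
$$
\|\varphi\|\leq\frac{C^N}{(N-1)!}\,\|\varphi\|+C_N\big(Q(\varphi)^{1/2}+|\varphi|_{\mathcal K}\big).
$$
For large $N$ the first term on the right is absorbed, completing the proof.
\end{proof}

\begin{proof}[Proof of ${\rm(d)}\Rightarrow{\rm(b)}$ in Theorem \ref{TH:main}]
Let $\mu_0$ be a measure giving positive mass to each point of a countable dense subset of $V$, with $\int\|e_\zeta\|^2d\mu_0<\infty$. We claim that $\mu=\mu_0+\mu_1$ is a frame measure. The upper bound in \eqref{EQ:frame} follows from Proposition \ref{PROP:Bessel}.

If the lower bound fails, there are $\varphi_j$ of norm one with $\int|\varphi_j(e_\zeta)|^2d\mu\to0$, and we may assume that they converge weakly to some $\varphi$. Then $\varphi(e_\zeta)=0$ on a dense subset of $V$, hence on all of $V$. Every $y\notin\Ob$ satisfies $\ell_\nu(y)<0$ for some $\nu$, so the potential of $\varphi$ vanishes by \eqref{EQ:Weyl}. Lemma \ref{LEM:pot} gives $\varphi=0$.

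A weakly null sequence tends to zero uniformly on compact sets, so $|\varphi_j|_{\mathcal K}\to0$. Since also $Q(\varphi_j)\to0$, this contradicts Proposition \ref{PROP:lower}. The proof of Theorem \ref{TH:main} is complete.
\end{proof}

\end{document}
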